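# Littlewood identities for spin Hall–Littlewood functions from Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two Littlewood identities of Fischer and Gangl for fully inhomogeneous spin Hall–Littlewood functions. Both are cases of one expansion theorem. If the residues of a family of symmetric rational functions factorize, and the family satisfies a degree bound, then its coefficients in the spin Hall–Littlewood expansion are products of values at geometric progressions. The proof rests on the fact that a bounded rational function without poles is constant.

## 1. Introduction

Let $U=\{u_1,\dots,u_n\}$, $q=t^2$ and $(y;q)_m=\prod_{i=0}^{m-1}(1-yq^i)$. For $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, let $m_r=m_r(\lambda)$ be the number of parts equal to $r$. Following Borodin and Petrov [BP], put

$$
F_\lambda(U\mid s_0,s_1,\dots)=\sum_{\sigma\in S_n}\sigma\Bigg[\prod_{i<j}\frac{u_i-qu_j}{u_i-u_j}\prod_{i=1}^n\bigg(\frac{1-q}{1-s_{\lambda_i}u_i}\prod_{j=0}^{\lambda_i-1}\frac{u_i-s_j}{1-s_ju_i}\bigg)\Bigg],\tag{1}
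$$

where $\sigma$ permutes the $u_i$.

As in [FG], we fix $p\ge0$, set $s_j=s$ for $j\ge p$, and substitute $u_i=(s+x_i)/(1+sx_i)$. Sums over $\lambda$ are taken in $R=K[[x_1,\dots,x_n]]$, where $K$ is the field of rational functions over $\mathbb Q$ in all the parameters. A Pfaffian attached to $U$ has indices $1,\dots,n$ if $n$ is even, and $0,1,\dots,n$ if $n$ is odd.

The following are Theorems 1.1 and 1.2 of Fischer and Gangl [FG].

**Theorem 1.**
$$
\sum_\lambda\prod_{r\ge0}\frac{(-s_r;q)_{m_r}}{(q;q)_{m_r}}\,F_\lambda=\prod_i\frac1{1-u_i}\prod_{i<j}\frac{1-qu_iu_j}{1-u_iu_j}.
$$

**Theorem 2.** *Let $\gamma$ be a further parameter and $\beta=s_0/\gamma$. Then*
$$
\sum_\lambda\frac{(-\gamma t;t)_{m_0}(-\beta;t)_{m_0}}{(q;q)_{m_0}}\prod_{r\ge1}\frac{(-s_r;t)_{m_r}}{(t;t)_{m_r}}\,F_\lambda=\prod_i\frac{1+t}{1-u_i}\prod_{i<j}\frac{1-qu_iu_j}{u_i-u_j}\;\operatorname{Pf}M,
$$
*where, for $i,j\ge1$,*
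$$
\begin{aligned}
M_{0j}&=1+\frac{(\gamma-1)(t-\beta)(1-u_j)}{(1+t)(1-s_0u_j)},\\
M_{ij}&=\frac{(u_i-u_j)\big(N(u_i,u_j)+(\gamma-1)f(u_i,u_j)\big)}{(1+t)(1-u_iu_j)(1-qu_iu_j)},\\
N(u,v)&=(1+q)(1-tuv)+(t-q)(u+v),\\
f(u,v)&=\frac{(t-\beta)(1-uv)L(u,v)}{(1+t)(1-s_0u)(1-s_0v)},\\
L(u,v)&=(1+t)(1+\beta)(1+q\gamma uv)+(1+\gamma)\big[(q-\beta)(1-tuv)-t(t+\beta)(u+v)\big].
\end{aligned}
$$

### Previous proofs

These identities grew out of work of Fischer and Höngesberg [FH], who proved the case of Theorem 2 that concerns Robbins polynomials.

Fischer and Gangl use a recurrence for $F_\lambda$, a geometric summation and telescoping to reduce the theorems to three explicit polynomial identities [FG, Lemmas 4.1 and 5.1]. Each identity has its own interpolation proof, with four kinds of evaluation. One also uses a computer check for $n\le4$. The case $\gamma=1$ is proved first and then used for general $\gamma$. They also announce a Yang–Baxter proof of Theorem 2, but I know of no other written proof of that theorem.

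Lattice models give related results. Gavrilova [G] proved a Pfaffian identity for partitions with even multiplicities, using the Yang–Baxter equation followed by interpolation. Gavrilova and Korotkikh [GK, Theorem C] prove a two-parameter identity for stable spin Hall–Littlewood functions, and report that the updated version of [CD] contains such an identity too. Its right side is a product, which specializes to that of Theorem 1 up to normalization. These proofs use the vertex model and reflection equations.

### What is new

We prove a general expansion theorem (Theorem 4) whose proof involves no explicit right-hand side and no explicit weights. Comparing residues determines a function up to one constant for each $n$, and these constants are exactly the weights in the Littlewood sum.

Theorem 1 then takes a few lines. For Theorem 2 we add two short lemmas, whose hypotheses involve only one and two variables. All values of $\gamma$ are treated at once, and no vertex model or computer check is needed. The same argument gives a four-parameter identity containing both Theorem 2 and Gavrilova's identity (Theorem 7).

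Apart from elementary properties of Pfaffians, the only result we quote is [M, III (1.4)]:
$$
\sum_{\sigma\in S_m}\sigma\prod_{1\le i<j\le m}\frac{u_i-qu_j}{u_i-u_j}=\frac{(q;q)_m}{(1-q)^m}.\tag{2}
$$

Several ingredients have precedents. Recurrence (5), which we reprove, is a form of [FG, Proposition 3.1]. The specializations $u=1$, $u=s$, $uv=1$ and $quv=1$ occur in [FG], as does a special case of the shift in Lemma 6. Determining a function by recursions is the Izergin–Korepin method, used for Pfaffians in [K, WZ, G]. Condition (A2) below resembles the residue axiom for form factors [S].

## 2. The expansion theorem

For disjoint sets of variables $T$ and $W$, put
$$
\omega(T,W)=\prod_{u\in T,\;w\in W}\frac{u-qw}{u-w}.
$$
Let $\Delta=\prod_{i<j}(u_i-u_j)$. Antisymmetric polynomials are divisible by $\Delta$, so we have the following fact.

**(V)** If the denominator of a symmetric rational function divides $\Delta B$, where $B$ is a symmetric polynomial, then it divides $B$.

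The letter $A$ always denotes a set of **one or two** variables. Put
$$
\pi_A=1-\prod_{u\in A}u,\qquad \operatorname{Res}_AG=(\pi_AG)\big|_{\pi_A=0}.
$$
The $\pi_A$ are distinct irreducible polynomials. On $\pi_A=0$ the set $A$ is $\{1\}$ or $\{u,1/u\}$. Hence, for any $y$,
$$
\prod_{u\in A}(u-y)=\prod_{u\in A}(1-yu)\qquad\text{on }\pi_A=0.\tag{3}
$$

A *family* $G$ consists of a symmetric rational function $G(u_1,\dots,u_n)$ over $K$ for each $n\ge0$, with $G(\emptyset)=1$. It has *degree at most $d$* if, in each single variable, the degree of the numerator minus that of the denominator is at most $d$. It is *admissible* if:

- **(A1)** the denominator of $G(U)$ divides $\prod_{A\subseteq U}\pi_A$;
- **(A2)** $\operatorname{Res}_AG(A\sqcup W)=\omega(A,W)\,G(W)\operatorname{Res}_AG(A)$ on $\pi_A=0$.

Throughout, $z$ is a nonzero element of $K$ with $q^kz^2\ne1$ for all $k\ge0$. For example, $z$ may be any $q^js_r$. By (A1), an admissible family has well-defined values
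$$
G\langle z\rangle_m=G(z,qz,\dots,q^{m-1}z).
$$

Fix an admissible family $Z$ of degree at most $-1$, and put
$$Z_z(U)=Z(U)\prod_{u\in U}(1-zu).$$
A *$z$-companion* of $Z$ is an admissible family $P$ of degree at most $0$ such that
$$\operatorname{Res}_AP(A)=\operatorname{Res}_AZ_z(A)\qquad(|A|=1,2).$$
In particular, $Z_z$ is itself a $z$-companion.

**Lemma 3.** *If $P$ is a $z$-companion of $Z$ and $c_m=P\langle z\rangle_m$, then*
$$
P(U)=\sum_{T\subseteq U}c_{|U\setminus T|}\;\omega(T,U\setminus T)\,Z(T)\prod_{u\in T}(u-z).\tag{4}
$$

*Proof.* Call the right side $S(U)$. We use induction on $n=|U|$, the case $n=0$ being trivial. The difference $D=P(U)-S(U)$ is symmetric, so by (V) its denominator divides $\prod_A\pi_A$.

Fix $A\subseteq U$ and put $W=U\setminus A$. Only the terms with $T=A\sqcup T'$, where $T'\subseteq W$, can have a pole on $\pi_A=0$. For these, (A2) gives
$$
\omega(T,U\setminus T)\operatorname{Res}_AZ(T)=\omega(A,W)\,\omega(T',W\setminus T')\,Z(T')\operatorname{Res}_AZ(A).
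$$
Summing over $T'$, and using (3) and then the induction hypothesis, we get
$$
\begin{aligned}
\operatorname{Res}_AS(U)&=\omega(A,W)\,S(W)\operatorname{Res}_AZ_z(A)\\
&=\omega(A,W)\,P(W)\operatorname{Res}_AP(A)=\operatorname{Res}_AP(U).
\end{aligned}
$$
Thus $D$ is a polynomial. Every term in (4) has degree at most $0$ in each variable, so $D$ is constant.

Now evaluate at $u_i=q^{i-1}z$. Suppose $T\neq\emptyset$, and let $u_i$ be its element of least index. If $i=1$, the factor $u_1-z$ vanishes. If $i>1$, the factor $u_i-qu_{i-1}$ of $\omega(T,U\setminus T)$ vanishes. So only $T=\emptyset$ contributes, and $D=P\langle z\rangle_n-c_n=0$. ∎

**Theorem 4.** *Let $Z$ be admissible of degree at most $-1$, and let $P$ be an $s_0$-companion of $Z$. Then*
$$
\frac{P(U)}{\prod_{u\in U}(1-s_0u)}=\sum_\lambda\frac{P\langle s_0\rangle_{m_0}}{(q;q)_{m_0}}\prod_{r\ge1}\frac{Z_{s_r}\langle s_r\rangle_{m_r}}{(q;q)_{m_r}}\;F_\lambda(U\mid s_0,s_1,\dots).
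$$

*Proof.* Admissible functions lie in $R$ by (A1), and $F_\lambda$ lies in $R$ by (V). Since $(u_i-s)/(1-su_i)=x_i$, each term of $\Delta F_\lambda$ has order at least $|\lambda|-np$ in the $x_i$. Hence $F_\lambda$ has order at least $|\lambda|-np-\binom n2$, and all sums below converge in $R$.

Write $\lambda=(\mu_1+1,\dots,\mu_k+1,0^{n-k})$ with $\mu_i\ge0$. Group the terms of (1) by the set $T$ of variables in the first $k$ positions, and sum over the orderings of $U\setminus T$ by (2). This gives
$$
F_\lambda(U\mid s_0,\dots)\prod_{u\in U}(1-s_0u)=(q;q)_{n-k}\sum_{|T|=k}\omega(T,U\setminus T)\,F_\mu(T\mid s_1,\dots)\prod_{u\in T}(u-s_0).\tag{5}
$$

Put $c^{(0)}_m=P\langle s_0\rangle_m$, and $c^{(r)}_m=Z_{s_r}\langle s_r\rangle_m$ for $r\ge1$. Define
$$
H_r(U)=\sum_\lambda\prod_{j\ge0}\frac{c^{(r+j)}_{m_j}}{(q;q)_{m_j}}\,F_\lambda(U\mid s_r,s_{r+1},\dots).
$$
By (5), for all $r\ge0$,
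$$
H_r(U)\prod_{u\in U}(1-s_ru)=\sum_{T\subseteq U}c^{(r)}_{|U\setminus T|}\;\omega(T,U\setminus T)\,H_{r+1}(T)\prod_{u\in T}(u-s_r).
$$
By Lemma 3, the same equations hold for the families $G_0=P/\prod(1-s_0u)$ and $G_1=G_2=\dots=Z$.

We show that $H_r(U)=G_r(U)$ for all $r$, by induction on $n$. For $n=0$ both equal $1$. For $n\ge1$, subtract the two equations. The terms with $T\ne U$ cancel, leaving
$$
H_r(U)-G_r(U)=\big(H_{r+1}(U)-G_{r+1}(U)\big)\prod_{u\in U}\frac{u-s_r}{1-s_ru}.
$$
The last product lies in $R$, and it equals $x_1\cdots x_n$ when $r\ge p$. So $H_r(U)-G_r(U)$ is divisible by every power of $x_1\cdots x_n$, and is therefore zero. The case $r=0$ is the theorem. ∎

## 3. Proof of Theorem 1

Let $Z$ be the right side of Theorem 1. It has degree $-1$ and satisfies (A1). Moreover,
$$
Z(A\sqcup W)=Z(A)Z(W)\prod_{u\in A,\;w\in W}\frac{1-quw}{1-uw}.
$$
By (3), the last product equals $\omega(A,W)$ on $\pi_A=0$, so (A2) holds.

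Direct substitution gives $Z_z(z,W)=(1+z)Z_{qz}(W)$. Hence $Z_z\langle z\rangle_m=(-z;q)_m$. Now apply Theorem 4 with $P=Z_{s_0}$. ∎

## 4. Proof of Theorem 2

A Pfaffian extends admissible data in one and two variables to an admissible family.

**Lemma 5.** *Let $G(u)$ and $G(u,v)=G(v,u)$ satisfy (A1) and*
$$
\operatorname{Res}_{\{u\}}G(u,v)=\frac{1-qv}{1-v}\,G(v)\operatorname{Res}_{\{u\}}G(u).\tag{6}
$$
*Extend $G$ to any number of variables by*
$$
G(U)=\prod_{i<j}\frac{1-qu_iu_j}{u_i-u_j}\,\operatorname{Pf}Q,\qquad Q_{0j}=G(u_j),\quad Q_{ij}=\frac{u_i-u_j}{1-qu_iu_j}\,G(u_i,u_j).\tag{7}
$$
*Then $G$ is admissible. It has degree at most $d$ if $G(u)$ and $G(u,v)$ do. Furthermore,*
$$
G(u,v,W)=q^{|W|}\,G(u,v)\,G(W)\qquad\text{on }quv=1.\tag{8}
$$

*Proof.* The prefactor and the Pfaffian are both antisymmetric, so $G$ is symmetric. In each term of the Pfaffian, each variable occurs in exactly one entry. The prefactor has degree $0$ and cancels the denominators $1-qu_iu_j$. This gives the degree bound and, with (V), condition (A1).

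Let $A=\{u_1,u_2\}$ and $W=U\setminus A$. The terms containing $Q_{12}$ contribute to $G(U)$ exactly
$$
G(u_1,u_2)\,G(W)\prod_{w\in W}\frac{(1-qu_1w)(1-qu_2w)}{(u_1-w)(u_2-w)}.
$$
The other terms have no pole on $u_1u_2=1$, and they vanish on $qu_1u_2=1$. The displayed product over $W$ equals $\omega(A,W)$ in the first case and $q^{|W|}$ in the second. This proves (A2) for $|A|=2$, and also (8).

Now let $A=\{u_1\}$, $W=U\setminus A$ and $\rho=\operatorname{Res}_AG(u_1)$. Then $\operatorname{Res}_AQ_{01}=\rho$, and (6) gives $\operatorname{Res}_AQ_{1j}=\rho\,Q_{0j}$ for $j\ge2$. So $\operatorname{Res}_A\operatorname{Pf}Q=\rho\operatorname{Pf}\tilde Q$, where $\tilde Q$ is obtained by replacing $Q_{01}$ by $1$ and $Q_{1j}$ by $Q_{0j}$.

If $n$ is even, $\operatorname{Pf}\tilde Q$ is the Pfaffian attached to $W$, with the index $1$ playing the role of $0$. If $n$ is odd, subtract row and column $1$ from row and column $0$. Row $0$ becomes $(0,1,0,\dots,0)$, and we again get the Pfaffian attached to $W$. Finally, at $u_1=1$ the factors of the prefactor that involve $u_1$ multiply to $\omega(A,W)$. This proves (A2) for $|A|=1$. ∎

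For parameters $a,b,\delta,\varepsilon$, define families $Z$ and $P$ by (7) from the data
$$
\begin{aligned}
Z(u)&=\frac a{1-u},& Z(u,v)&=\frac{a^2(1-quv)}{(1-u)(1-v)(1-uv)}-\frac{b(1-q)}{1-uv},\\
P(u)&=Z_z(u)+\delta,& P(u,v)&=Z_z(u,v)+\delta\,\frac{a(1-z)(1-quv)}{(1-u)(1-v)}+\varepsilon .
\end{aligned}\tag{9}
$$
The residues of $Z(u,v)$ and $P(u,v)$ at $u=1$ are
$$
a\,\frac{1-qv}{1-v}\,Z(v)\qquad\text{and}\qquad a(1-z)\,\frac{1-qv}{1-v}\,P(v),
$$
so (6) holds for both. Thus $Z$ and $P$ are admissible, of degrees at most $-1$ and $0$ respectively.

The difference $P(u)-Z_z(u)$ has no pole at $u=1$, and $P(u,v)-Z_z(u,v)$ has none on $uv=1$. So $P$ is a $z$-companion of $Z$. If $\delta=\varepsilon=0$, then $P=Z_z$, by scaling rows and columns in (7).

It remains to find the weights $c_m=P\langle z\rangle_m$. Put $\kappa=\varepsilon+b(q+z^2)$. From (9),
$$
c_1=a(1+z)+\delta,\qquad\qquad P(u,v)=\kappa-bqz(u+v)\quad\text{on }quv=1.\tag{10}
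$$

**Lemma 6.** *Let $P'$ be obtained from $P$ by replacing $(z,\kappa,\delta)$ with $(qz,q\kappa,\delta')$, where*
$$
c_1\delta'=\kappa-b(1+qz^2).\tag{11}
$$
*Put $c'_m=P'\langle qz\rangle_m$. Then $c_{m+1}=c_1c'_m$ for all $m\ge0$.*

*Proof.* Put $e_m=c_{m+1}-c_1c'_m$ and $E(W)=P(z,W)-c_1P'(W)$.

Set one variable in (4) equal to $z$. The terms in which this variable lies in $T$ vanish. In the others, each factor $u-z$ combines with a factor of $\omega$ to give $u-qz$. Subtracting $c_1$ times (4) for $P'$ gives
$$
E(W)=\sum_{T\subseteq W}e_{|W\setminus T|}\;\omega(T,W\setminus T)\,Z(T)\prod_{u\in T}(u-qz).
$$
Clearly $e_0=0$. Suppose that $e_0=\dots=e_{m-1}=0$. Then $E(W)=0$ for $|W|<m$, and $E(W)$ is the constant $e_m$ for $|W|=m$. So it suffices to find one zero of $E$ in $m$ variables.

If $m=1$, take $v=1/(qz)$. Then $P'(v)=\delta'$, and $E(v)=0$ by (10) and (11).

If $m\ge2$, write $W=\{u,v\}\sqcup W'$ and take $quv=1$. There $P'(u,v)=qP(u,v)$ by (10). So (8) gives $E(W)=q^{m-1}P(u,v)E(W')=0$. ∎

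**Proof of Theorem 2.** For $\alpha,\beta$ with $\alpha\beta=tz$, take
$$
a=1+t,\qquad b=t,\qquad \delta=\alpha+\beta-t-z,\qquad \varepsilon=t\delta\,(\alpha+\beta+t+z).
$$
Then $\kappa=t(\alpha^2+\beta^2)$ and $c_1=(1+\alpha)(1+\beta)$.

*The weights.* Replacing $(\alpha,\beta)$ by $(t\alpha,t\beta)$ changes $(z,\kappa,\delta)$ into $(qz,q\kappa,\delta')$, with $\delta'=-t(1-\alpha)(1-\beta)$. Both sides of (11) equal $-t(1-\alpha^2)(1-\beta^2)$. Iterating Lemma 6 therefore gives
$$
P\langle z\rangle_m=(-\alpha;t)_m(-\beta;t)_m.
$$
For $(\alpha,\beta)=(t,z)$ we have $\delta=\varepsilon=0$, so $P=Z_z$. Since $(q;q)_m=(t;t)_m(-t;t)_m$, it follows that
$$
\frac{Z_z\langle z\rangle_m}{(q;q)_m}=\frac{(-z;t)_m}{(t;t)_m}.
$$
Now take $z=s_0$, $\alpha=\gamma t$ and $\beta=s_0/\gamma$. By Theorem 4, the left side of Theorem 2 equals $P(U)/\prod_i(1-s_0u_i)$.

*The Pfaffian.* We have $(\gamma-1)(t-\beta)=\delta$ and $(1+\gamma)(t+\beta)=\alpha+\beta+t+z$. Comparing the coefficients of $1$, $u+v$ and $uv$ shows that
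$$
\begin{aligned}
N(u,v)&=(1+t)(1-quv)-t(1-t)(1-u)(1-v),\\
L(u,v)&=(1+t)(1-z)(1-quv)+t(\alpha+\beta+t+z)(1-u)(1-v).
\end{aligned}
$$
Thus (9) reads
$$
P(u,v)=\frac{(1+t)(1-zu)(1-zv)\,N(u,v)}{(1-u)(1-v)(1-uv)}+\frac{\delta\,L(u,v)}{(1-u)(1-v)}.
$$
Put $d_i=(1+t)(1-zu_i)/(1-u_i)$. The matrix (7) of $P$ then has entries $Q_{0j}=d_jM_{0j}$ and $Q_{ij}=d_id_jM_{ij}$. Hence $\operatorname{Pf}Q=d_1\cdots d_n\operatorname{Pf}M$, and $P(U)/\prod_i(1-s_0u_i)$ is the right side of Theorem 2. ∎

## 5. A four-parameter identity

The parameters in (9) need not be specialized. Define polynomials $C_m=C_m(z;\delta,\varepsilon)$ by $C_0=1$, $C_1=a(1+z)+\delta$ and, for $m\ge1$,
$$
C_{m+1}=a(1+q^mz)\,C_m+B_m\,C_{m-1},\qquad B_m=\varepsilon q^{m-1}-b(1-q^m)(1-q^{m-1}z^2).
$$

**Theorem 7.** *For arbitrary $a,b,\delta,\varepsilon$, let $P$ be defined by (7) and (9) with $z=s_0$. Then*
$$
\sum_\lambda\frac{C_{m_0}(s_0;\delta,\varepsilon)}{(q;q)_{m_0}}\prod_{r\ge1}\frac{C_{m_r}(s_r;0,0)}{(q;q)_{m_r}}\,F_\lambda=\frac{P(U)}{\prod_i(1-s_0u_i)}.
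$$

*Proof.* By Theorem 4, it suffices to show that $c_m=P\langle z\rangle_m$ equals $C_m$. Both are polynomials in $a,b,\delta,\varepsilon$, so we may treat these as indeterminates.

Iterating Lemma 6 gives parameters $(q^mz,q^m\kappa,\delta_m)$, where $\delta_0=\delta$ and
$$
\frac{c_{m+1}}{c_m}=a(1+q^mz)+\delta_m,\qquad \frac{c_m}{c_{m-1}}\,\delta_m=q^{m-1}\kappa-b(1+q^{2m-1}z^2)=B_m .
$$
No division by zero occurs, because inductively each $\delta_m$ is a nonconstant Möbius function of $\delta$. Eliminating $\delta_m$ gives the recurrence for $C_m$. ∎

For example, take $a=\delta=0$, $b=-1$ and $\varepsilon=(1-\gamma)(q-z^2/\gamma)$. Then $B_m=(1-\gamma q^m)(1-q^{m-1}z^2/\gamma)$, and Theorem 7 becomes the main identity of [G], in the present formal setting. For $\delta=\varepsilon=0$ the recurrence is that of rescaled Al-Salam–Chihara polynomials, which also appear as weights in [GK]. I have not seen Theorem 7 stated in this generality.

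## References

- **[BP]** A. Borodin and L. Petrov, *Higher spin six vertex model and symmetric rational functions*, Selecta Math. 24 (2018), 751–874.
- **[CD]** K. Chen and X. Ding, *Stable spin Hall–Littlewood symmetric functions, combinatorial identities, and half-space Yang–Baxter random field*, preprint (2021); updated version as described in [GK, §1.1].
- **[FG]** I. Fischer and M. Gangl, *Two Littlewood identities for fully inhomogeneous spin Hall–Littlewood symmetric rational functions*, arXiv:2603.29836.
- **[FH]** I. Fischer and H. Höngesberg, *A Littlewood-type identity for Robbins polynomials*, arXiv:2505.09275.
- **[G]** S. Gavrilova, *Refined Littlewood identity for spin Hall–Littlewood symmetric rational functions*, Algebr. Comb. 6 (2023), 37–51.
- **[GK]** S. Gavrilova and S. Korotkikh, *Reflection equations and Littlewood identities for spin Hall–Littlewood and $q$-Whittaker functions*, arXiv:2610.36644.
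- **[K]** G. Kuperberg, *Symmetry classes of alternating-sign matrices under one roof*, Ann. of Math. 156 (2002), 835–866.
- **[M]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
- **[S]** F. A. Smirnov, *Form Factors in Completely Integrable Models of Quantum Field Theory*, World Scientific, 1992.
- **[WZ]** M. Wheeler and P. Zinn-Justin, *Refined Cauchy/Littlewood identities and six-vertex model partition functions: III. Deformed bosons*, Adv. Math. 299 (2016), 543–600.
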